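\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\stab}{\operatorname{stab}}
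\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Stable support and toroidalization]{Demazure roots, stable support and toroidalization in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a dominant morphism of smooth varieties is toroidal locally on the target, for boundary divisors which need not agree on overlaps. We prove, in every dimension and characteristic, that it becomes toroidal after blow-ups of source and target at smooth centers. For birational morphisms of this kind, strong factorization follows from Oda's conjecture. The proof uses Demazure roots to find monomial valuations which do not depend on coordinates. The same roots determine W{\l}odarczyk's stable support, and show that his conjectural description of it fails in dimension three.
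\end{abstract}
\maketitle

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

This paper has two aims. The first is to turn local toroidal structures on a morphism into a global one, without resolution of singularities. The second is to compute the stable support, the object which governs the modifications of stratified toroidal varieties in \cite{W}. Both are motivated by the following conjectures (see \cite{AKMW}, \cite{W}).

\begin{conjecture}[Toroidalization]
In characteristic zero, a surjective morphism of smooth complete varieties becomes toroidal after blow-ups of source and target at smooth centers.
\end{conjecture}

\begin{conjecture}[Strong factorization]
A birational map of smooth complete varieties is a sequence of blow-ups at smooth centers followed by a sequence of blow-downs at smooth centers.
\end{conjecture}

The toric case of the second statement is Oda's conjecture: two regular fans with the same support have a common refinement, obtained from each by regular star subdivisions. Adiprasito and Pak \cite{AP} proved the version with arbitrary star subdivisions. Tschinkel and Zhang \cite{TZ} proved Oda's conjecture in dimension three. With Cutkosky's toroidalization theorem \cite{C1}, this gives strong factorization for projective threefolds in characteristic zero.

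In positive characteristic even the local form of toroidalization fails \cite{C2}, so a local hypothesis is needed. Call a dominant morphism $f:Y\to X$ of smooth varieties {\it locally toroidal over $X$} if $X$ is covered by open sets $U$ with simple normal crossings divisors $D_U\subset U$ such that
$$(f^{-1}(U),f^{-1}(D_U))\longrightarrow (U,D_U)$$
is toroidal, that is, log smooth (Section \ref{se:tor}). No compatibility between the divisors $D_U$ is assumed.

\begin{main}\label{A}
Let $f:Y\to X$ be locally toroidal over $X$. There exist sequences of blow-ups at smooth centers $X'\to X$ and $Y'\to Y$, and a simple normal crossings divisor $B\subset X'$, such that $f$ lifts to a toroidal morphism
$$f':(Y',f'^{-1}(B))\longrightarrow (X',B).$$
All the blow-ups are trivial over any open subset of $X$ over which $f$ is smooth.
\end{main}

In characteristic zero, Cutkosky asked whether locally toroidal morphisms can be toroidalized. His question allows the local structures to vary on the source as well. It was answered by Hanumanthu \cite{H} when the target is a surface, and by Ahmadian \cite{A1}, \cite{A2} in higher dimensions. The point of Theorem \ref{A} is that it holds in every characteristic. All its centers are coordinate subspaces in the charts, and no resolution theorem is used.

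If $f$ is proper and birational, our construction attaches a polyhedral cone $C_U$ to each chart (Section \ref{se:stable}).

\begin{main}\label{B}
Let $f:Y\to X$ be proper, birational and locally toroidal over $X$, and suppose that $\dim C_U\leq d$ for all charts. If Oda's conjecture holds in dimensions at most $d$, then $f$ has a strong factorization. In particular $f$ has a strong factorization if $d\leq 3$, whatever the dimension of $X$.
\end{main}

The cones $C_U$ are modelled on the stable support of \cite{W}. There it is defined through groups of formal automorphisms, shown to be convex, and computed in examples. We give explicit inequalities for it. The terms used in the next two statements are recalled in Sections \ref{se:semi} and \ref{se:min}.

\begin{main}\label{C}
Let $\sigma$ be a $\Gamma$-semicone. A vector $v\in\sigma$ lies in $\Inv(\sigma)$ if and only if $(m,v)\geq 0$ for every admissible Demazure root $m$. If $\Gamma$ is finite, the stable support $\stab(\sigma)$ is the rational polyhedral cone defined by these inequalities.
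\end{main}

The conjecture which closes \cite{W} predicts that for a simplicial semicomplex, $\stab(\sigma)$ is the cone generated by the minimal internal vectors of the faces $\tau\leq\sigma$.

\begin{main}\label{D}
This conjecture holds in dimension two and fails in dimension three. For regular semicones it fails in dimension four.
\end{main}

The regular case appears in \cite[\S13.3]{W} as a proposition whose proof is omitted, so that statement needs correction as well.

These results fall short of the two conjectures above. We prove neither Oda's conjecture in dimension four or more, nor weak factorization for arbitrary birational maps in positive characteristic.

Several ideas are borrowed. Gluing toric constructions by means of valuations which do not depend on charts is W{\l}odarczyk's method; it is used in \cite{W}, \cite{W2} to resolve locally toric singularities. Roots are due to Demazure \cite{D}. Their interpretation as substitutions of homogeneous coordinates is due to Cox \cite{Cox}.

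Throughout, the ground field $K$ is algebraically closed, of any characteristic.

\section{Main ideas}

\subsection{Roots}
A toric construction made in one chart has no reason to be toric in another. We look for monomial valuations which remain monomial in all charts.

The substitution $x_i\mapsto x_i+\prod_{j\neq i}x_j^{m_j}$ preserves the monomial valuation with weights $v$ exactly when $v_i\leq\sum_{j\neq i} m_jv_j$. Given finitely many monomial valuations, impose all inequalities of this shape which they satisfy. We call the resulting cone their {\it hull}. The basic fact, Lemma \ref{le:two}, is that any coordinates in which the given valuations are monomial make the whole hull monomial. This resembles the convexity of the intersection of two apartments in a building.

\subsection{Sketch of proof}
A locally toroidal morphism determines finitely many valuations of the target which are monomial in all charts. We blow up centers of valuations from their hull until the hull is a union of cones (Proposition \ref{pr:sep}). The rays in the hull then define a global divisor $B$. The other rays correspond to coordinates which still depend on the chart. After a similar modification of the source, these coordinates pull back to coordinates, so they can be removed from the boundary.

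\section{Preliminaries}

\subsection{Fans}
Cones are rational and polyhedral, and $\inte(\delta)$ is the relative interior of $\delta$. We identify a ray with its primitive generator. For a regular cone $\delta$, let $v_\delta$ be the sum of its rays. The {\it regular star subdivision} at $\delta$ inserts the ray $v_\delta$.

\begin{lemma}[De Concini--Procesi \cite{DP}]\label{le:DP}
Given a regular fan and finitely many rational linear forms, there is a sequence of regular star subdivisions after which none of the forms changes sign on any cone. \qed
\end{lemma}

Until Section \ref{se:last}, $\sigma=\langle e_1,\ldots,e_n\rangle$ is the positive orthant of $\QQ^n$, and $v\leq w$ means $v_i\leq w_i$ for all $i$. The {\it support} of $v\in\sigma$ is the smallest face containing it.

\subsection{Charts and monomial valuations}
Let $A$ be a regular local $K$-algebra with regular parameters $x_1,\ldots,x_r$, and let $v\in\ZZ_{\geq0}^r$. The {\it monomial valuation} $\val_x(v)$ sends $h\in A$ to the minimum of $(a,v)$ over the monomials $x^a$ in a power series expansion of $h$. The elements of value at least $c$ form the ideal generated by the $x^a$ with $(a,v)\geq c$. Hence, for any valuation $\nu$ nonnegative on $A$,
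\begin{equation}\label{eq:min}
\nu(x_i)\geq v_i\ \text{ for all } i\quad\Longrightarrow\quad \nu\geq\val_x(v)\ \text{ on } A.
\end{equation}

Let $X$ be a smooth variety of dimension $n$. A {\it chart} is an open set $U\subset X$ with an \'etale morphism $(x_1,\ldots,x_n):U\to\bA^n$ such that
$$Z_\tau:=\{x_i=0\ \text{ for all } e_i\in\tau\}$$
is nonempty and irreducible for each face $\tau$ of $\sigma$. Local parameters at a closed point define a chart on a small neighborhood of it. An {\it atlas} is a finite family of charts covering $X$. An integral vector $v\in\sigma$ with support $\tau$ defines a monomial valuation $\val_U(v)$ of $K(X)$, whose center is the closure of $Z_\tau$.

A proper birational morphism $X_1\to X$ is {\it toric over $U$} if its restriction over $U$ is $U\times_{\bA^n}X_\Delta\to U$ for a subdivision $\Delta$ of $\sigma$. If $v\in\inte(\delta)$ with $\delta\in\Delta$, the center of $\val_U(v)$ on $U\times_{\bA^n}X_\Delta$ is the inverse image of the orbit closure $\overline{O}_\delta$.

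\subsection{Toroidal morphisms}\label{se:tor}
Let $f:Y\to X$ be a dominant morphism of smooth varieties. Let $D\subset X$ and $E=f^{-1}(D)_{\rm red}$ be simple normal crossings divisors. We call $f:(Y,E)\to(X,D)$ {\it toroidal} if
$$f^*\Omega_X(\log D)\longrightarrow\Omega_Y(\log E)$$
is injective on the fiber at every closed point. In characteristic zero this is the usual notion. We use the following standard facts (see \cite{KKMS}, \cite{K1}, \cite{K2}).

\begin{enumerate}
\item[(T1)] The morphism $f$ is smooth outside $E$. It remains toroidal if $D$ is enlarged to another simple normal crossings divisor.
\item[(T2)] Local equations of the components of $D$ are, up to units, monomials in local equations of the components of $E$. The exponents define a linear map $p$ of orthants. The monomial valuation with weights $w$ restricts on $K(X)$ to the monomial valuation with weights $p(w)$.
\item[(T3)] Let $X'\to X$ be defined by a subdivision. The normalized main component of $Y\times_XX'$ is defined by the inverse image of this subdivision under $p$. If $X'\to X$ and $Y'\to Y$ are defined by regular subdivisions and $f$ lifts to a morphism $Y'\to X'$, then the lift is toroidal for the inverse images of $D$.
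\item[(T4)] If $f$ is proper and birational, it is defined by a subdivision of the conical complex of $(X,D)$. Regular star subdivisions correspond to blow-ups of closures of strata.
\end{enumerate}

\section{Stable valuations}

\subsection{The hull of a set of vectors}

\begin{definition}
A {\it root} of $\sigma$ is a vector $m\in\ZZ^n$ with one coordinate equal to $-1$ and all the others nonnegative. For a finite set $W\subset\sigma\cap\ZZ^n$, let $R(W)$ be the set of roots which are nonnegative on $W$. The {\it hull} of $W$ is
$$H(W):=\{v\in\sigma\mid (m,v)\geq0\ \text{ for all } m\in R(W)\}.$$
\end{definition}

\begin{lemma}\label{le:hull}
\begin{enumerate}
\item $H(W)$ contains $W$, and finitely many roots suffice to define it.
\item $H(W)$ is closed under coordinatewise maximum.
\item For a face $\tau$ of $\sigma$, the cone $H(W)\cap\tau$ is the hull of $W\cap\tau$ in $\tau$.
\item If $v\in H(W)$ has support $\tau$, then no proper face of $\tau$ contains $W\cap\tau$.
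\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
(1) By Dickson's lemma, $R(W)$ has finitely many elements which are minimal for $\leq$. Their inequalities imply the others.

(2) Each defining inequality reads $v_i\leq\sum_{j\neq i}m_jv_j$ with $m_j\geq0$.

(3) The restriction to $\tau$ of an element of $R(W)$ is either nonnegative on $\tau$ or a root of $\tau$ nonnegative on $W\cap\tau$. Conversely, such a root of $\tau$ extends to an element of $R(W)$: give it large values on the $e_j\notin\tau$.

(4) Suppose $e_i\in\tau$ and $w_i=0$ for all $w\in W\cap\tau$. Then $-e_i^*$ is a root of $\tau$ vanishing on $W\cap\tau$. By (3) we get $v_i=0$, a contradiction. \qed

\subsection{Change of parameters}

\begin{lemma}\label{le:two}
Let $x_1,\ldots,x_r$ and $y_1,\ldots,y_r$ be two systems of regular parameters of $A$. Let $\nu_1,\ldots,\nu_s$ be valuations which are monomial in both, and write $\nu_j=\val_x(w_j)$. Then after a permutation of the $y_i$,
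$$\val_x(v)=\val_y(v)\quad\text{for every integral } v\in H(\{w_1,\ldots,w_s\}).$$
\end{lemma}

\noindent{\bf Proof.}
The matrix of linear terms of the $y_i$ with respect to the $x_i$ is invertible. So we can permute the $y_i$ in such a way that the monomial $x_i$ occurs in $y_i$ for each $i$. As $\nu_j$ is monomial in $x$, this gives $\nu_j(y_i)\leq\nu_j(x_i)$. In particular $\sum_i\nu_j(y_i)\leq\sum_i\nu_j(x_i)$. By symmetry the two sums are equal. Hence $\nu_j(y_i)=\nu_j(x_i)$ for all $i$, that is, $\nu_j=\val_y(w_j)$.

Let $x^a$ be a monomial occurring in $y_i$. Then $(a,w_j)\geq\nu_j(y_i)=(e_i^*,w_j)$ for all $j$. Thus $a-e_i^*$ either has nonnegative coordinates or lies in $R(\{w_1,\ldots,w_s\})$. In both cases $(a,v)\geq v_i$. Therefore $\val_x(v)(y_i)\geq v_i$, and \eqref{eq:min} gives $\val_x(v)\geq\val_y(v)$ on $A$. Expanding the $x_i$ in the $y_i$ gives the opposite inequality. \qed

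\subsection{Stable valuations of an atlas}\label{se:stable}
Fix an atlas of $X$. A finite set $\cW$ of valuations of $K(X)$ with centers on $X$ is {\it adapted} to the atlas if each $\nu\in\cW$ has the form $\val_U(w)$ in every chart $U$ meeting its center. Let $W_U$ be the set of these vectors $w$, and put
$$C_U:=H(W_U).$$
A valuation is {\it stable} if it equals $\val_U(v)$ for some chart $U$ and some nonzero integral $v\in C_U$.

\begin{proposition}\label{pr:stable}
Let $\nu$ be stable. Its center is contained in the center of an element of $\cW$. For every chart $U'$ meeting its center, $\nu=\val_{U'}(v')$ for some $v'\in C_{U'}$.
\end{proposition}

\noindent{\bf Proof.}
Write $\nu=\val_U(v)$ with $v\in C_U$ of support $\tau$. Let $\eta$ be the generic point of $Z_\tau$, and let $\cW_\eta\subset\cW$ consist of the valuations whose centers contain $\eta$. It corresponds to $W_U\cap\tau$. By Lemma \ref{le:hull}(4) it is nonempty, and the intersection of its centers is $Z_\tau$ over $U$. This proves the first assertion.

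We have $\eta\in U'$. Over $U'$ the same centers are coordinate subspaces, so their intersection is some $Z_{\tau'}$, and $\eta$ is its generic point. The coordinates of $U$ indexed by $\tau$ and those of $U'$ indexed by $\tau'$ are two systems of regular parameters of $\cO_{X,\eta}$. The valuations of $\cW_\eta$ are monomial in both. Now apply Lemma \ref{le:two}, together with Lemma \ref{le:hull}(3) for $\tau$ and for $\tau'$. \qed

\section{Stable subdivisions}

In Sections \ref{se:cones} and \ref{se:sep} we fix a hull $C=H(W)\subset\sigma$.

\subsection{Stable cones and free rays}\label{se:cones}

\begin{definition}
A subdivision $\Delta$ of $\sigma$ is {\it admissible} if each of its rays lies in $C$ or is one of the $e_i$. The rays outside $C$ are {\it free}. A nonzero cone $\delta\in\Delta$ is {\it stable} if $\inte(\delta)$ meets $C$. We call $\Delta$ {\it separated} if it is regular and admissible, and no stable cone has a free ray.
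\end{definition}

Thus a regular admissible $\Delta$ is separated exactly when $C$ is a union of its cones.

\begin{lemma}\label{le:bary}
If $\delta$ is a stable cone of a regular admissible subdivision, then $v_\delta\in C$. So the regular star subdivision at $\delta$ is again admissible.
\end{lemma}

\noindent{\bf Proof.}
Let $m\in R(W)$ with $(m,e_i)=-1$. Then $m$ is nonnegative on every ray of $\Delta$ other than $e_i$. Suppose $e_i$ is a ray of $\delta$. Since $m$ is nonnegative at some point of $\inte(\delta)$, it is at least $1$ on another ray of $\delta$. In all cases $(m,v_\delta)\geq0$. \qed

\medskip
Each cone of a regular admissible subdivision is uniquely a sum $\varepsilon+\beta$, where the rays of $\varepsilon$ are free and $\beta\subset C$.

\begin{lemma}\label{le:max}
Let $\varepsilon+\beta$ be a cone of a separated subdivision, and let
$$x=b+\sum_{e_i\in\varepsilon}t_ie_i,\qquad b\in\beta,\quad t_i\geq0 .$$
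If $y\in C$ and $y\leq x$, then $y\leq b$.
\end{lemma}

\noindent{\bf Proof.}
The vector $\max(b,y)$ lies in $C$ by Lemma \ref{le:hull}(2). It lies between $b$ and $x$, so it equals $b+\sum t'_ie_i$ with $0\leq t'_i\leq t_i$. Since $C\cap(\varepsilon+\beta)=\beta$, all $t'_i$ vanish. \qed

\begin{lemma}\label{le:refine}
Let $\Delta'$ be separated and let $\Delta$ be admissible. If each cone of $\Delta'$ contained in $C$ lies in a cone of $\Delta$, then $\Delta'$ subdivides $\Delta$.
\end{lemma}

\noindent{\bf Proof.}
Let $x=b+\sum t_ie_i$ be a relative interior point of $\varepsilon+\beta\in\Delta'$, and let $\gamma\in\Delta$ contain $x$. As $\Delta$ is admissible, $x=y+\sum s_ie_i$, where $y\in C\cap\gamma$, $s_i\geq0$, and $s_i=0$ unless $e_i\in\gamma$. Lemma \ref{le:max} gives $t_i\leq s_i$ for all $i$. Hence $\varepsilon\subset\gamma$ and $b=y+\sum(s_i-t_i)e_i\in\gamma$. Since $b\in\inte(\beta)$ and $\beta$ lies in a cone of $\Delta$, we also have $\beta\subset\gamma$. \qed

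\subsection{The separation algorithm}\label{se:sep}

\begin{proposition}\label{pr:sep}
A regular admissible subdivision $\Delta$ becomes separated after finitely many regular star subdivisions at stable cones.
\end{proposition}

\noindent{\bf Proof.}
Let $\cE$ be the set of nonzero cones which have only free rays and are faces of stable cones. A star subdivision at a stable cone cannot enlarge $\cE$. Indeed, the new ray is not free, and the relative interior of a new stable cone lies in the relative interior of an old one. So it suffices to remove one maximal element $\varepsilon$ from $\cE$.

If $\varepsilon$ is stable, it has dimension at least two, and the star subdivision at $\varepsilon$ removes it. Assume it is not stable, so that $u:=v_\varepsilon\notin C$.

Fix a finite set of roots defining $C$, and let $m_1,\ldots,m_s$ be those which are negative on $u$. There is at least one. Each $m_j$ equals $-1$ on one ray of $\varepsilon$ and vanishes on the other rays of $\varepsilon$. Put
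$$\mu(x):=\min_j\,(m_j,x).$$
This function is nonnegative on $C$ and integral on lattice points. Moreover
\begin{equation}\label{eq:mu}
\mu(x+tu)=\mu(x)-t,\qquad\text{and}\qquad x\in C,\ \mu(x)\geq1\ \Longrightarrow\ x+u\in C.
\end{equation}
Consider the fan
$$L:=\{\beta\in\Delta\mid\beta\subset C,\ \varepsilon+\beta\in\Delta\}.$$

{\bf Step 1.} Apply Lemma \ref{le:DP} to $L$ and the forms $m_j-m_k$. The centers lie in $C$, so they are stable. Perform the same star subdivisions on $\Delta$. Now $\mu$ is linear on each cone of $L$.

{\bf Step 2.} Suppose a ray $b$ of $L$ has $\mu(b)\geq1$. By \eqref{eq:mu} the cone $\varepsilon+\langle b\rangle$ is stable. The star subdivision at this cone replaces $b$ by $b+u$ in all cones of $L$. By \eqref{eq:mu} again, $\mu$ stays linear on the cones of $L$, and the sum of its values on the rays of $L$ drops by one. After finitely many such steps $\mu$ vanishes on the support of $L$.

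We claim that now $\varepsilon\notin\cE$. By maximality, a stable cone containing $\varepsilon$ has the form $\varepsilon+\beta$ with $\beta\in L$. Let $x=b+\sum t_ie_i$ be a relative interior point of such a cone, with $b\in\beta$. Choose $j$ with $(m_j,b)=\mu(b)=0$. Then $(m_j,x)<0$, so $x\notin C$. Thus no such cone is stable. \qed

\subsection{Blow-ups of stable centers}
Fix an atlas of $X$ and an adapted set $\cW$. A proper birational morphism $X_1\to X$ is {\it admissible} if over each chart $U$ it is toric, and its subdivision $\Delta_U$ is admissible for $C_U$.

\begin{lemma}\label{le:global}
Let $X_1\to X$ be admissible with $X_1$ smooth, and let $\delta\in\Delta_U$ be stable. The regular star subdivision at $\delta$ is induced by a blow-up $X_2\to X_1$ at a smooth center. Over every other chart this blow-up is trivial or is a regular star subdivision at a stable cone. In particular $X_2\to X$ is admissible.
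\end{lemma}

\noindent{\bf Proof.}
By Lemma \ref{le:bary} the valuation $\nu=\val_U(v_\delta)$ is stable. Let $Z$ be its center on $X_1$. Suppose $Z$ meets the inverse image of a chart $U'$. By Proposition \ref{pr:stable}, $\nu=\val_{U'}(v')$ with $v'\in C_{U'}$. Over $U'$, therefore, $Z$ is the inverse image of the orbit closure of the stable cone $\delta'$ with $v'\in\inte(\delta')$. So $Z$ is smooth, and its blow-up is the star subdivision at $\delta'$ over $U'$. \qed

\begin{proposition}\label{pr:dom}
Let $X_1\to X$ be admissible, where $X_1$ may be singular. There is a sequence $X'\to X$ of blow-ups as in Lemma \ref{le:global} such that the subdivisions of $X'$ are separated in all charts and $X'\to X$ factors through $X_1$. It is an isomorphism outside the centers of $\cW$.
\end{proposition}

\noindent{\bf Proof.}
Treat the charts one at a time. In the chart $U$, first apply Proposition \ref{pr:sep}. Then apply Lemma \ref{le:DP} to the subfan supported on $C_U$, until each of its cones lies in a cone of the subdivision of $X_1$. By Lemma \ref{le:global} every step is induced by a global blow-up. By Lemma \ref{le:refine} the result dominates $X_1$ over $U$. Separation and domination over $U$ persist under the later blow-ups. The last assertion follows from Proposition \ref{pr:stable}. \qed

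\section{Toroidalization and strong factorization}

\subsection{Proof of Theorem \ref{A}}
By (T1) we can choose an atlas of $X$ such that over each chart $U$ the morphism $f$ is toroidal for $D_U=\{x_1\cdots x_n=0\}$. For a component $E$ of $f^{-1}(D_U)$ put $p(E):=(\ord_Ex_1,\ldots,\ord_Ex_n)$.

\medskip
\noindent{\bf Step 1.} {\it The valuations defined by $f$.}
Let $\cW$ consist of
\begin{itemize}
\item the restrictions of $\ord_E$ to $K(X)$, for the prime divisors $E\subset Y$ whose images have codimension at least two;
\item the valuations $\ord_F$, for the prime divisors $F\subset X$ over whose generic points $f$ is not smooth.
\end{itemize}
If the center of such a valuation meets $U$, then by (T1) the divisor $E$ is a component of $f^{-1}(D_U)$, or $F$ is a component of $D_U$. So $\cW$ is finite, and by (T2) it is adapted to the atlas. Its centers avoid every open set over which $f$ is smooth.

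Call a component $E$ of $f^{-1}(D_U)$ {\it free} if $p(E)\notin C_U$. We claim:
\begin{itemize}
\item[$(*)$] If $E$ is free, then $p(E)=e_i$ for some $i$. Distinct free components with the same $i$ are disjoint.
\end{itemize}
Indeed, $p(E)\notin W_U$, so $E$ dominates some $F_i=\{x_i=0\}$ and $p(E)=ae_i$. As $e_i\notin W_U$, the morphism $f$ is smooth over the generic point of $F_i$. Hence $a=1$. Suppose two such components $E,E'$ meet. By (T2), the monomial valuation with weights $(1,1)$ along a component of $E\cap E'$ restricts to $2\ord_{F_i}$. So $E\cap E'$ dominates $F_i$, which contradicts smoothness.

\medskip
\noindent{\bf Step 2.} {\it Modification of the target.}
Apply Proposition \ref{pr:dom} with $X_1=X$. We obtain $X'\to X$ with separated subdivisions $\Delta_U$. Let $B\subset X'$ be the union of the prime divisors whose valuations are stable. By Proposition \ref{pr:stable}, its components over $U$ correspond exactly to the rays of $\Delta_U$ lying in $C_U$. Thus $B$ is a simple normal crossings divisor.

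\medskip
\noindent{\bf Step 3.} {\it Modification of the source.}
Cover each $f^{-1}(U)$ by finitely many charts $V$ in which $f^{-1}(D_U)$ is a union of coordinate hyperplanes. Together these form an atlas of $Y$. Write $\sigma_V=\langle e'_1,\ldots,e'_r\rangle$ for the orthant of $V$, and $p:\sigma_V\to\sigma$ for the exponent map. Let $\sigma_V^0$ be the face spanned by the rays which correspond to components of $f^{-1}(D_U)$. The other rays are mapped to zero.

All coordinate hyperplanes of $V$ meet. So by $(*)$, each $p(e'_k)$ lies in $C_U$ or is a free ray $e_i$, and each free $e_i$ is the image of at most one ray, which we denote by $e'_{k(i)}$.

Let $Y_1$ be the normalized main component of $Y\times_XX'$. By (T3), the morphism $Y_1\to Y$ is toric over $V$, and its fan consists of the cones $\sigma_V\cap p^{-1}(\delta)$, $\delta\in\Delta_U$, and their faces. The exceptional divisors of $Y_1\to Y$ therefore give an adapted set $\cW'$ for which $Y_1\to Y$ is admissible. The set $W'_V$ consists of the new rays of the fan. It lies in $\sigma_V^0$, because $p$ kills the remaining rays of $\sigma_V$. We claim that
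\begin{equation}\label{eq:into}
H(W'_V)\subset\sigma_V^0\cap p^{-1}(C_U).
\end{equation}

First we show that $p(W'_V)\subset C_U$. Let $w\in\sigma_V$ with $p(w)\notin C_U$. Write
$$w=w_0+\sum s_ie'_{k(i)},\qquad p(w)=b+\sum_{e_i\in\varepsilon}t_ie_i .$$
Here $w_0\in\sigma_V$ and $p(w_0)\in C_U$, while $p(w)$ lies in the relative interior of $\varepsilon+\beta\in\Delta_U$, with $b\in\beta$ and $\varepsilon\neq0$. Put $s_i=0$ when $k(i)$ does not exist. Fix $e_i\in\varepsilon$. Lemma \ref{le:max}, with $y=p(w_0)$, gives $s_i\geq t_i>0$. So both vectors $w\pm t_ie'_{k(i)}$ lie in $\sigma_V\cap p^{-1}(\varepsilon+\beta)$. Hence $w$ spans a ray of the fan only if it is a multiple of $e'_{k(i)}$, and $w\notin W'_V$.

Now let $m\in R(W_U)$. The form $m\circ p$ is nonnegative on all the $e'_k$ except at most one, where it equals $-1$. It is nonnegative on $W'_V$ by the previous paragraph. So it is either nonnegative on $\sigma_V$ or an element of $R(W'_V)$. Thus $p(H(W'_V))\subset C_U$. Finally $H(W'_V)\subset\sigma^0_V$ by Lemma \ref{le:hull}(4). This proves \eqref{eq:into}.

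Apply Proposition \ref{pr:dom} to $Y_1\to Y$ and $\cW'$. We obtain a sequence $Y'\to Y$ of blow-ups at smooth centers and a morphism $f':Y'\to X'$. This sequence is trivial over the open subset of $X$ where $X'\to X$ is an isomorphism. By \eqref{eq:into} all its star subdivisions take place in $\sigma_V^0$. So by (T3), $f'$ is toroidal over $U$ for the full inverse images of $D_U$. Also by \eqref{eq:into}, no exceptional divisor of $Y'\to Y$ is free. Hence $(*)$ holds on $Y'$.

\medskip
\noindent{\bf Step 4.} {\it Removal of the free components.}
Work over a chart $U$. Let $E\subset Y'$ be a component of the inverse image of $D_U$. Its multiplicity in the pull-back of the divisor of a ray $\rho\in\Delta_U$ is the coefficient of $\rho$ in $p(E)$. If $p(E)\in C_U$, only rays in $C_U$ occur in $p(E)$, since $\Delta_U$ is separated. Consequently:
\begin{itemize}
\item $B':=f'^{-1}(B)_{\rm red}$ is the union of the components which are not free, so it has simple normal crossings;
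\item the divisor of a free ray $e_i$ pulls back to the reduced and disjoint union of the free components with $p(E)=e_i$.
\end{itemize}

Let $q\in Y'$ be a closed point over $U$. At $f'(q)$ choose local parameters $b_k,z_j,t_l$, where the $b_k$ define the components of $B$ and the $z_j$ define the divisors of free rays. By the above, the $z_j$ pull back to local parameters at $q$ which define exactly the free components through $q$. Let $B''$ be the union of $B'$ and the free components.

The forms $\dlog b_k$ and $dt_l$ pull back to sections of $\Omega_{Y'}(\log B')$. By Step 3 their images in the fiber of $\Omega_{Y'}(\log B'')$ at $q$ are linearly independent. The forms $dz_j$ are linearly independent in the fiber of $\Omega_{Y'}(\log B')$, and they vanish in the fiber of $\Omega_{Y'}(\log B'')$. Hence $\dlog b_k$, $dt_l$, $dz_j$ are linearly independent in the fiber of $\Omega_{Y'}(\log B')$. So $f':(Y',B')\to(X',B)$ is toroidal. \qed

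\subsection{Proof of Theorem \ref{B}}
Here $\cW$ is the set of exceptional divisors of $f$, and the $C_U$ are the corresponding hulls. By Theorem \ref{A} and (T4), the morphism $f'$ is defined by a regular subdivision of the conical complex $\Theta$ of $(X',B)$. The cones $\theta_1,\ldots,\theta_r$ of $\Theta$ have dimension at most $d$. It remains to pass from Oda's conjecture for fans to the same statement for $\Theta$ and its subdivision. The argument is standard.

Suppose that the two current subdivisions of $\Theta$ agree on $P=\theta_1\cup\cdots\cup\theta_{j-1}$. In both, perform the regular star subdivisions at all cones which lie in $P$ but not in $\theta_j$, in order of decreasing dimension. Then each cone in $P$ meets $\theta_j$ in a single face. Apply Oda's conjecture to the two subdivisions of $\theta_j$, and carry out the resulting star subdivisions in the whole complexes. Their effect on a cone in $P$ depends only on the final subdivision of its face in $\theta_j$. So the two results agree on $P\cup\theta_j$, and we conclude by induction. The case $d\leq3$ follows from \cite{TZ}. \qed

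\begin{example}
If $w_i=w_j$ for all $w\in W_U$, then $\pm(e_i^*-e_j^*)\in R(W_U)$. If $w_i=0$ for all $w\in W_U$, then $-e_i^*\in R(W_U)$. So $\dim C_U$ is at most the number of distinct nonzero functions $E\mapsto\ord_Ex_i$ on the set of exceptional divisors over $U$. If this number is at most three in each chart, then $f$ has a strong factorization.
\end{example}

\section{The stable support of a semicone}\label{se:last}

\subsection{Semicones and admissible roots}\label{se:semi}
From now on $\sigma=\langle v_1,\ldots,v_k\rangle$ is any strictly convex cone of maximal dimension in a lattice $N$. Let $M$ be the dual lattice, $T$ the torus, and $T_\tau$ the subtorus spanned by a face $\tau$. Let $\Gamma\subset T$ be an algebraic subgroup, and let $M^\Gamma$ be the group of characters trivial on $\Gamma$.

A structure of {\it $\Gamma$-semicone} on $\sigma$ is a set $\cS$ of faces, containing $\sigma$, with the following property. Every face $\delta$ has a largest face $\omega\in\cS$; it is the direct sum of $\omega$ and a regular cone; and $\Gamma\cap T_\delta=\Gamma\cap T_\omega$. We write $\tau\leq\sigma$ for $\tau\in\cS$. Each such $\tau$ is a $(\Gamma\cap T_\tau)$-semicone.

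Let $R=K[[\sigma^\vee\cap M]]$, with maximal ideal $\fm$, and let $\fp_\tau\subset R$ be the ideal of $\overline{O}_\tau$. Let $G$ be the group of $\Gamma$-equivariant $K$-automorphisms of $R$ which preserve $\fp_\tau$ for all $\tau\leq\sigma$. Its identity component $G^0$ acts on each $R/\fm^j$ through a connected algebraic group \cite[\S\S4.4, 4.5, 4.9]{W}. By definition, $\Inv(\sigma)$ is the set of nonnegative multiples of the integral $v\in\sigma$ for which the monomial valuation $\val(v)$ is $G^0$-invariant (see \cite[\S\S6.1, 7.4]{W}).

In a semicomplex, a vector $v\in\inte(\tau)$ is {\it stable} if $v\in\Inv(\tau')$ for all $\tau'\geq\tau$. The {\it stable support} $\stab(\sigma)$ consists of the stable vectors of all $\tau\leq\sigma$.

\begin{definition}
A {\it Demazure root} at $v_i$ is an $m\in M$ with $(m,v_i)=-1$ and $(m,v_j)\geq0$ for $j\neq i$. It is {\it admissible} if $m\in M^\Gamma$ and every $\tau\leq\sigma$ containing $v_i$ has a ray on which $m$ is positive.
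\end{definition}

Let $C(\sigma)$ be the set of $v\in\sigma$ on which all admissible roots are nonnegative. As in Lemma \ref{le:hull}(1), it is a rational polyhedral cone.

\begin{lemma}\label{le:nec}
$\Inv(\sigma)\subset C(\sigma)$.
\end{lemma}

\noindent{\bf Proof.}
A root $m$ at $v_i$ defines an action of the additive group \cite{D}:
$$g_t(\chi^u)=\chi^u(1+t\chi^m)^{(u,v_i)},\qquad u\in\sigma^\vee\cap M .$$
Let $m$ be admissible. Then $g_t$ commutes with $\Gamma$. Let $\tau\leq\sigma$ and $u\notin\tau^\perp$. If $v_i\notin\tau$, then $m\geq0$ on $\tau$. If $v_i\in\tau$, then $m$ is positive on a ray of $\tau$. In both cases $u+jm\notin\tau^\perp$ for $j\geq1$. So $g_t$ preserves $\fp_\tau$, and $g_t\in G^0$. If $(m,v)<0$ and $(u,v_i)>0$, then $\val(v)(g_1\chi^u)<\val(v)(\chi^u)$. \qed

\subsection{Classes of invariant divisors}
Let $D_1,\ldots,D_k$ be the toric divisors of $\Spec R$. The class group of $R$ is $\ZZ^k/M$, generated by the $D_i$ \cite[\S7.5]{W}. Put $\Lambda:=\ZZ^k/M^\Gamma$. For $c\in\Lambda$, let $S_c\subset K[[X_1,\ldots,X_k]]$ be the space of series all of whose exponents lie in the class $c$. Then $S_0=R^\Gamma$, and $S_c$ is generated over $S_0$ by finitely many monomials. A nonzero $F\in S_c$ defines a $\Gamma$-invariant effective divisor
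$$\dv F:=\sum a_iD_i+\dv(F/X^a),\qquad a\in c .$$

Every invariant effective divisor $E$ arises in this way. To see this, write $E=\sum a_iD_i+\dv h$ with $a\in\ZZ^k$ and $h\in R$. The ideal $hR$ is $\Gamma$-invariant, so we may take $h$ semi-invariant. Then $F=X^ah$ lies in some $S_c$. A semi-invariant unit is invariant, so $F$ is unique up to a unit of $S_0$. We write $c(E):=c$. This class is additive in $E$, and $c(E)=c(E')$ exactly when $E-E'$ is the divisor of a $\Gamma$-invariant function. Hence $G$ acts on $\Lambda$.

\begin{lemma}\label{le:finite}
The kernel $G'$ of the action of $G$ on $\Lambda$ has finite index.
\end{lemma}

\noindent{\bf Proof.}
Let $c=c(E)\neq0$. The module $S_c$ is isomorphic to the $R^\Gamma$-module of invariant functions $h$ with $E+\dv h\geq0$. Call an element {\it decomposable} if its divisor is a sum of two nonzero invariant effective divisors. Call $c$ {\it primitive} if the decomposable elements do not generate this module. These notions are preserved by $G$.

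If $c$ is none of the $c(D_i)$, then $S_c$ is generated by monomials of degree at least two, so $c$ is not primitive. On the other hand, a decomposable element is a product of two series without constant term, so it has no linear term. Thus each nonzero $c(D_i)$ is primitive. So $G$ permutes the finitely many nonzero classes $c(D_i)$, and these generate $\Lambda$. \qed

\subsection{Proof of Theorem \ref{C}}

\noindent{\bf Step 1.} {\it The inclusion $C(\sigma)\subset\Inv(\sigma)$.}
Let $g\in G'$. Write $g(D_i)$ for the divisor of the prime ideal $g(\fp_{\langle v_i\rangle})$. Then $g(D_i)=\dv F_i$ with $F_i\in S_{c(D_i)}$.

Let $\tau\leq\sigma$ contain $v_i$. We claim that every monomial of $F_i$ involves some $X_j$ with $v_j\in\tau$. Suppose that $X^a$ occurs in $F_i$ and involves none of them. Choose $u\in\sigma^\vee\cap\tau^\perp\cap M$ with $(u,v_j)\geq a_j$ for all $j$, and put $h=\chi^uF_i/X^a$. Then $\dv h\geq g(D_i)$, so
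$$h\in g(\fp_{\langle v_i\rangle})\subset g(\fp_\tau)=\fp_\tau .$$
But $\chi^u$ occurs in $h$, so $h\notin\fp_\tau$. This contradiction proves the claim.

It follows that every character occurring in $f_i:=F_i/X_i$ lies in $\sigma^\vee$ or is an admissible root. Let $v\in C(\sigma)$ be integral. Then $\val(v)(f_i)\geq0$ for all $i$. Comparing divisors, we find for $u\in\sigma^\vee\cap M$ that
$$g(\chi^u)=\text{unit}\cdot\chi^u\prod_if_i^{(u,v_i)} .$$
So $\val(v)(g\chi^u)\geq(u,v)$. The ideals $I_a=\{h\mid\val(v)(h)\geq a\}$ are generated by monomials, hence $g(I_a)\subset I_a$. The same holds for $g^{-1}$, so $G'$ preserves every $I_a$.

By Lemma \ref{le:finite}, the subspace $(I_a+\fm^j)/\fm^j$ has a finite orbit under $G^0$. By connectedness it is fixed. As $j$ is arbitrary, $G^0$ preserves every $I_a$, and hence $\val(v)$. With Lemma \ref{le:nec} this gives $\Inv(\sigma)=C(\sigma)$.

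\medskip
\noindent{\bf Step 2.} {\it The stable support.}
Let $\tau\leq\sigma$. An admissible root of $\sigma$ is either nonnegative on $\tau$ or restricts to an admissible root of $\tau$. So $C(\tau)\subset C(\sigma)$, and for any $\Gamma$ we obtain
\begin{equation}\label{eq:stab}
\stab(\sigma)=\bigcup_{\tau\leq\sigma}\bigl(C(\tau)\cap\inte(\tau)\bigr)\subset C(\sigma).
\end{equation}

Assume now that $\Gamma$ is finite. Let $\delta$ be a face of $\sigma$. A character of $T_\delta$ trivial on $\Gamma\cap T_\delta$ extends to an element of $M^\Gamma$. By adding $|\Gamma|u$ for a suitable $u\in\sigma^\vee\cap\delta^\perp\cap M$, we can make the extension positive on all rays outside $\delta$.

If $\delta\leq\sigma$, this extends every admissible root of $\delta$ to an admissible root of $\sigma$. So $C(\sigma)\cap\delta=C(\delta)$.

Otherwise write $\delta=\omega\oplus\langle e_1,\ldots,e_r\rangle$ with $r\geq1$, where $\omega$ is the largest face of $\delta$ in $\cS$. Consider the character of $T_\delta$ which is $-1$ on $e_1$ and zero on the other rays of $\delta$. It is trivial on $\Gamma\cap T_\delta\subset T_\omega$. Its extension is an admissible root, because no face in $\cS$ containing $e_1$ lies in $\delta$. This root is negative on $\inte(\delta)$, so $C(\sigma)$ does not meet $\inte(\delta)$.

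Hence the inclusion in \eqref{eq:stab} is an equality. \qed

\section{Minimal vectors and torification}

\subsection{Proof of Theorem \ref{D}}\label{se:min}
In this subsection $\Gamma$ is trivial. An integral vector of $\inte(\tau)$ is a {\it minimal internal vector} if it is not the sum of an integral vector of $\inte(\tau)$ and a nonzero integral vector of $\tau$. For regular $\tau$ the only such vector is $v_\tau$. For $\tau\leq\sigma$ these vectors are stable \cite[\S5.3]{W}. The question is whether they generate $\stab(\sigma)$.

Let $\sigma=\langle v_1,v_2\rangle$. If $\sigma$ is singular, let $u_i$ be the neighbor of $v_i$ in the minimal regular subdivision. If $\sigma$ is regular, let $u_1=u_2=v_1+v_2$. In both cases $u_i$ is a minimal internal vector and $v_i,u_i$ is a basis of $N$. If $\langle v_i\rangle\notin\cS$, the form with value $-1$ on $v_i$ and $0$ on $u_i$ is an admissible root. If $\langle v_i\rangle\in\cS$, then $v_i$ is itself a minimal internal vector of a face in $\cS$. So the boundary rays of $C(\sigma)$ are spanned by minimal internal vectors, and the conjecture holds in dimension two. The next two examples complete the proof.

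\begin{example}
Let $\sigma$ be the positive orthant in the lattice $N=\ZZ^3+\ZZ\cdot\frac15(1,4,2)$, and let $\cS=\{0,\sigma\}$. This describes an isolated terminal threefold singularity. Every minimal internal vector is among
$$\tfrac15(1,4,2),\quad\tfrac15(2,3,4),\quad\tfrac15(3,2,1),\quad\tfrac15(4,1,3),\quad(1,1,1).$$
In each of these, the third coordinate is at most the sum of the first two. This fails for $v=\frac15(3,2,6)\in N$.

Nevertheless $v$ is stable. For a root $m$, the integer $5(m,v)=3m_1+2m_2+6m_3$ is divisible by $5$. It could be negative only if $m_3=-1$ and $3m_1+2m_2=1$, which is impossible with $m_1,m_2\geq0$.
\end{example}

\begin{example}
Let $\sigma=\langle e_1,\ldots,e_4\rangle$ be regular, and let
$$\cS=\{0,\ \langle e_1,e_3\rangle,\ \langle e_2,e_3\rangle,\ \langle e_1,e_2,e_3\rangle,\ \sigma\}.$$
All the vectors $w=v_\tau$ with $\tau\in\cS$ satisfy $w_3+w_4\leq w_1+w_2$. The vector $v=(1,1,2,1)$ does not. Every admissible root has a positive coordinate, and an admissible root at $e_3$ has $m_1,m_2\geq1$. So all admissible roots are nonnegative on $v$, and $v$ is stable. \qed
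\end{example}

The following family places the failure in a familiar setting.

\begin{example}
Let $\sigma$ be regular, with rays $e_{ij}$ indexed by the two-element subsets of $\{1,\ldots,n\}$. For a partition $\pi$ of $\{1,\ldots,n\}$, let $\tau_\pi$ be spanned by the $e_{ij}$ with $i,j$ in different blocks. These faces form a semicone. A root at $e_{ij}$ is admissible exactly when the pairs on which it is positive contain a path from $i$ to $j$. So $\stab(\sigma)$ is the cone of all semimetrics on $n$ points. The vectors $v_{\tau_\pi}$ generate the cut cone, which consists of the semimetrics embeddable in $\ell^1$. These cones differ for all $n\geq5$ (see \cite{DL}).
\end{example}

\subsection{Global torification}
A stable ideal on an oriented stratified toroidal variety is {\it torific} if its normalized blow-up, with the canonical stratification, is a toroidal embedding. By the criterion in \cite[\S13.2]{W}, this holds exactly when each $\stab(\sigma)$ is a union of cones of the corresponding subdivision. Such ideals are constructed there only locally.

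\begin{corollary}
An oriented $\Gamma$-stratified toroidal variety with finite stabilizers has a torific ideal.
\end{corollary}

\noindent{\bf Proof.}
Let $\sigma$ be a nonzero semicone of the associated semicomplex. By Theorem \ref{C}, $\stab(\sigma)$ is generated by finitely many stable integral vectors $w_j$. They define global valuations $\nu_j$ \cite[\S5.3]{W}. Choose $u\in M$ in the interior of $\sigma^\vee$, so divisible that the polyhedron
$$Q=\{u'\in\sigma^\vee\mid (u',w_j)\geq(u,w_j)\ \text{ for all } j\}$$
has integral vertices. Let $\cI_\sigma$ be the stable ideal of functions $h$ with $\nu_j(h)\geq(u,w_j)$ for all $j$. On $X_\sigma$ its Newton polyhedron is $Q$, and the normal cone of $Q$ at $u$ is $\stab(\sigma)$. The subdivision defined by $\prod_\sigma\cI_\sigma$ refines the one defined by each factor. So this product is torific. \qed

\medskip
Finiteness is needed. Let $K^*$ act on $\bA^2$ with weights $(1,-1)$, and let $\cS=\{0,\sigma\}$. There are no admissible roots. By \eqref{eq:stab}, the stable support is $\inte(\sigma)\cup\{0\}$, which is not a finite union of closed cones.

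\end{document}
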